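\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Bad}{\mathcal B}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Highly indefinite Morse $2$--functions]{Highly indefinite Morse $2$--functions; existence, uniqueness and sharp ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Morse $2$--function on an $n$--manifold is called $k$--indefinite when all of its folds have index between $k+1$ and $n-k-2$. For $n\geq 2k+3$ we determine which maps to a compact surface are homotopic to $k$--indefinite ones. For closed manifolds they are the maps whose homotopy fiber has finite $k$--skeleton. For $n\geq 2k+4$ we show that homotopic $k$--indefinite Morse $2$--functions are joined by a $k$--indefinite generic homotopy, and we prove both results with $k$--connected fibers. Neither bound can be lowered, and no orientability is assumed. This settles a speculation of Gay and Kirby in the range they proposed.
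\end{abstract}

\maketitle

\section{Introduction}

A generic smooth map from an $n$--manifold to a surface, or \emph{Morse $2$--function}, is singular along folds which meet in cusps. Transverse to a fold one sees a Morse critical point in $n-1$ variables. Given $k\geq 0$, we call a Morse $2$--function, or a generic homotopy between two of them, \emph{$k$--indefinite} if the index of every fold lies between $k+1$ and $n-k-2$. Likewise a Morse function on an $m$--manifold is $k$--indefinite if its indices lie between $k+1$ and $m-k-1$. For $k=0$ these are the indefinite maps of Gay and Kirby~\cite{GK}.

Throughout, $X$ is a compact smooth $n$--manifold and $\Sigma$ is a compact connected surface. Neither need be orientable, and $X$ may be disconnected. We write $\Phi$ for the homotopy fiber of the map $X\to\Sigma$ under discussion. Every actual fiber has a natural map to $\Phi$. A map is $k$--connected if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$, at all base points.

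\begin{theorem}[Existence]\label{T:E}
Let $n\geq 2k+3$, and let $G':X\to\Sigma$ extend a $k$--indefinite Morse function $g:\partial X\to\partial\Sigma$. Then $G'$ is homotopic rel boundary to a $k$--indefinite Morse $2$--function $G$ if and only if
\begin{itemize}
\item[(a)] $\partial\Sigma=\emptyset$, and $\Phi$ has the homotopy type of a CW complex with finite $k$--skeleton; or
\item[(b)] $\partial\Sigma\neq\emptyset$, and $g^{-1}(y)\to\Phi$ is $k$--connected for every regular value $y$ of $g$.
\end{itemize}
If $n\geq 2k+4$, and $\Phi$ and the regular fibers of $g$ are $k$--connected, then $G$ can be chosen with $k$--connected regular fibers.
\end{theorem}

\begin{theorem}[Uniqueness]\label{T:U}
Let $n\geq 2k+4$. Two $k$--indefinite Morse $2$--functions $G_0,G_1:X\to\Sigma$ which are homotopic rel boundary are joined by a $k$--indefinite generic homotopy $G_s$. If the regular fibers of $G_0$ and $G_1$ are $k$--connected, the same can be arranged for every $G_s$.
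\end{theorem}

\begin{theorem}[Sharpness]\label{T:S}
If $n=2k+3$ and $X\neq\emptyset$, a homotopy class which contains one $k$--indefinite Morse $2$--function contains infinitely many, no two of them joined by a $k$--indefinite homotopy. If $2\leq n\leq 2k+2$, the constant map $S^n\to S^2$ satisfies {\rm (a)} but is not homotopic to a $k$--indefinite map.
\end{theorem}

Condition (a) always holds when $\Sigma$ is $S^2$ or $\R P^2$, because the loop spaces of these surfaces have finite type. For other closed surfaces $\Phi$ is the covering space of $X$ pulled back from the universal cover of $\Sigma$. For connected $X$ and $k=0$, condition (a) then says that the image of $\pi_1X\to\pi_1\Sigma$ has finite index. For $k=1$ it says in addition that the kernel is finitely generated.

The case $k=0$ began with Saeki's elimination of definite folds over $S^2$ and $\R P^2$~\cite{S1}, and with the uniqueness theorem of Williams in dimension four~\cite{Wi}. Gay and Kirby~\cite{GK} proved existence and uniqueness for $k=0$, with connected fibers, for oriented $X$ and $\Sigma$. They speculated~\cite[Remark~1.6]{GK} that on a $k$--connected manifold the folds of index at most $k$ can be removed when $n\geq 2k+3$, and removed from homotopies when $n\geq 2k+4$. Since then Saeki~\cite{S2} has shown that every map from a closed manifold to $S^2$ is homotopic to one whose folds all have middle index. So for $\Sigma=S^2$ the first assertion of Theorem~\ref{T:E} is his, and it includes the existence half of the speculation for closed manifolds over $S^2$. For $k\geq1$ we know of no earlier uniqueness theorem over any surface, no existence criterion over surfaces with boundary or with infinite fundamental group, and no result giving $k$--connected fibers.

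\begin{remark}
The connectivity of $X$ plays no role in Theorem~\ref{T:U}. If $X$ is $k$--connected and $k\geq1$, the finite index hypothesis of~\cite{GK} leaves only $S^2$, $\R P^2$ and the disk as targets. Over the disk, (b) says that the regular fibers of $g$ are $(k-1)$--connected. The speculation therefore holds as proposed, subject to this necessary condition at the boundary.
\end{remark}

We follow the plan of~\cite{GK}. Section~\ref{S:I} treats families of ordinary functions with up to two parameters. Section~\ref{S:sq} treats maps to the square, and Section~\ref{S:main} reduces to that case by cutting $\Sigma$. Each stage needs something new.

First, we must trade handles in two parameters on a manifold of dimension only $2k+3$. Parametrized handle trading is due to Hatcher and Wagoner~\cite{HW}; see also the two-index theorem in~\cite[Chapter~VI]{Ig}. For small $k$ those results need more room than we have. We attach to each unwanted critical point an embedded $(k+1)$--disk, called a drain, and use many drains at once by taking a smoothed minimum of functions. This avoids the butterfly and umbilic singularities altogether. Reducing a cancellation to a problem in very few variables is an idea of Laudenbach~\cite{La}. Using many disjoint disks at once, instead of one continuous family, is modelled on the parametrized surgery of~\cite{GRW}.

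Second, when $n=2k+3$ there can be no births or deaths, so ordinary stabilization is unavailable. We replace it by the figure eight fold of Section~\ref{S:ex}.

Third, the cuts must be improved by surgery. The moves are the classical handle exchanges of~\cite{BL,Ca} and their codimension two analog. The work lies in showing that finitely many of them suffice, and this is where (a) and (b) enter.

\section{Definitions and basic results}

The \emph{index} and \emph{coindex} of a possibly degenerate critical point are the numbers of negative and of positive eigenvalues of its Hessian.

\begin{definition}
A smooth function is \emph{$k$--indefinite} if every critical point has index and coindex at least $k+1$. A smooth map $G:X\to\Sigma$ is \emph{$k$--indefinite} if at every singular point $dG$ has rank one and the Hessian $\ker dG\to\operatorname{coker}dG$ has at least $k+1$ eigenvalues of each sign.
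\end{definition}

Thus $(t,x)\mapsto(t,f_t(x))$ is $k$--indefinite exactly when every $f_t$ is. The local models in~\cite[Section~2]{GK} show that for Morse $2$--functions and generic homotopies this is the notion of the introduction. The condition is $C^2$--open. It therefore suffices to construct smooth $k$--indefinite maps and homotopies, and to make them generic at the end.

As in~\cite{GK}, our maps satisfy $G^{-1}(\partial\Sigma)=\partial X$. Near a curve transverse to $G$ we can write $G(t,x)=(t,f_t(x))$, and reparametrizing $f_t$ makes it locally independent of $t$. So we take all maps to agree near $\partial X$ with a fixed product extension of $g$. A Morse function is \emph{ordered} if its critical values increase with the index.

\begin{lemma}\label{L:nec}
If $G$ is $k$--indefinite and $F$ is a regular fiber, then $F\to\Phi$ is $k$--connected.
\end{lemma}

\begin{proof}
Let $F=G^{-1}(y)$ and $i\leq k$. An element of $\pi_i(\Phi,F)$ consists of $h:(D^i,\partial D^i)\to(X,F)$ and $H:D^i\times I\to\Sigma$, where $H_0=G\circ h$ and $H=y$ near $\partial D^i\times I\cup D^i\times1$. The singular set of $G$ lies locally in a submanifold of codimension $2k+2$, so we may assume that $h$ misses it. We can then perturb $H$ and $H_0$ to be transverse to $G$, correcting $h$ to keep $H_0=G\circ h$.

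The pullback $V=\{(a,t,x):H(a,t)=G(x)\}$ is a cobordism with product sides and top $D^i\times F$. At a critical point of $t:V\to I$, the Hessian restricts on $\ker dG$ to a nonzero multiple of the Hessian of $G$. Hence $V$ is built from its top and sides by cells of dimension at least $k+1$, and the disk $a\mapsto(a,0,h(a))$ compresses into them. The natural map $V\to\Phi$ takes the top and sides to $F$, so our element is trivial.
\end{proof}

Since $F$ is compact, this proves the necessity of (a) and (b).

\begin{definition}
A map $e$ from $D^i$ to the regular points of a function $f$ is a \emph{hanging disk} if it is smooth and $f\circ e$ has a nondegenerate maximum at $0$ and negative radial derivative elsewhere. It is \emph{weakly hanging} if it is continuous and $f(e(u))$ is a nonincreasing function of $|u|$.
\end{definition}

A compact family of weakly hanging disks can be approximated by hanging disks. To do so, approximate $f\circ e$ by a smooth radial function of the required kind, approximate $e$ by a smooth map, and correct the heights along gradient lines. This can be done relative to a part where the disks already hang. A small perturbation of a hanging disk is hanging after a change of center, so general position applies to hanging disks.

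We will choose finite systems of disks in families over a compact polyhedron $B$. Such a system, defined over a compact subset of $B$, is called a \emph{datum}, and it can be restricted to smaller subsets. Two data are \emph{compatible} if they satisfy a prescribed disjointness condition at every parameter where both are defined.

\begin{lemma}\label{L:sel}
Let $B_0\subset B$ be a compact subpolyhedron. Suppose that for every $b\in B_0$ and every finite set of data there is a datum, defined on a neighborhood of $b$, which is compatible with all of them. Then there are finitely many pairwise compatible data whose domains have interiors covering $B_0$.
\end{lemma}

\begin{proof}
We induct on $d=\dim B_0$, requiring also compatibility with a given finite set $\mathcal D$. Triangulate $B_0$ so finely that each $d$--simplex has a datum on a neighborhood of it which is compatible with $\mathcal D$. Add these data to $\mathcal D$ and apply the inductive hypothesis to the $(d-1)$--skeleton. The parts of the $d$--simplices not covered by the resulting interiors are disjoint compact sets. Restrict the data of the $d$--simplices to disjoint neighborhoods of these sets.
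\end{proof}

To control fibers, let $L(G,y)$ be the set of regular points of $G$ in $G^{-1}(y)$.

\begin{definition}
A $k$--indefinite map is \emph{tight} if every fiber contains only finitely many singular points and every $L(G,y)$ is $k$--connected. Tight functions are defined in the same way.
\end{definition}

If $n\geq2k+4$, a $k$--indefinite Morse $2$--function with $k$--connected regular fibers is tight. Indeed, approach $y$ from the side of each fold on which the vanishing sphere has the smaller dimension, or from outside a cusp. Then $L(G,y)$ is a regular fiber with spheres of codimension at least $k+2$, or a point, removed. The same applies to the Morse function $g$.

\begin{lemma}\label{L:fib}
Let $G$ be $k$--indefinite, with finitely many singular points in each fiber.
\begin{enumerate}
\item If $L(G,y)$ is $k$--connected, so is $L(G',y')$ for all $(G',y')$ near $(G,y)$.
\item A map $S^k\to L(G,y)$ can be carried through regular points along any arc in $\Sigma$ starting at $y$.
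\item If the regular fibers are $(k-1)$--connected, so is $L(G,y)$. It then contains finitely many $k$--spheres whose nearby copies generate $\pi_kL(G',y')$ for all $(G',y')$ near $(G,y)$.
\end{enumerate}
\end{lemma}

For $k=0$, ``generate'' means that the pairs of points link up all components.

\begin{proof}
Near each singular point over $y$ there are coordinates, varying continuously with $G'$, in which the fiber over $y'$ is $|u|^2-|w|^2=R(x)$ with $u,w\in\R^{k+1}$. Let $A\subset L(G,y)$ be the complement of small round balls whose boundaries are transverse to the fiber. It is compact, it can be as large as we like, and it has a nearby copy $A'\subset L(G',y')$.

In $L(G',y')$ the sets $u=0$ and $w=0$ have codimension $k+1$. Off these sets, the vector field $u\partial_u/|u|^2+w\partial_w/|w|^2$ is tangent to the fiber and carries points out of the balls. By general position $(L(G',y'),A')$ is therefore $k$--connected.

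This gives (2), by subdividing the arc. Taking $y'$ regular gives the first part of (3). The inclusion of the $k$--skeleton of $A$ in $L(G,y)$ is null-homotopic in case (1), and factors up to homotopy through a finite wedge of $k$--spheres in case (3). The homotopy has compact image, so it can be copied to nearby fibers.
\end{proof}

\section{An extended example}\label{S:ex}

The \emph{forward $i$--handle} of~\cite[Section~5]{GK} is the map
\begin{equation}\label{E:fwd}
(\tau,\zeta)=(-|u|^2+|w|^2+z^2,\ z),\qquad u\in\R^i,\quad w\in\R^{n-1-i},\quad z\in\R.
\end{equation}
It has one fold, along the $z$--axis, and is $k$--indefinite when $k+1\leq i\leq n-k-2$. In this section $n=2k+3$ and $i=k+1$.

Let $f:M\to I$ be a function on a cobordism of dimension $2k+2$. A \emph{level sphere} $K$ is an embedded $S^k\times D^{k+2}$ on which $f$ is a constant plus the last coordinate $z$. We use the same letter for its core. Attach a forward handle along $K$, as in the proof of~\cite[Theorem~5.1]{GK}. This gives a map to $I^2$ on the trace $T(K)$ of the surgery, which is $k$--indefinite if $f$ is. It restricts to $f$ at one end, and to a function $f^K$ on the surgered manifold $M^K$ at the other.

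The function $f^K$ has two new critical points, both of index $k+1$. The lower one, $a$, is attached along $K$. The upper one, $b$, is attached along the belt sphere of $a$. The levels between them are the old levels surgered along $K$.

Call $K$ \emph{trivial} if it is a standardly framed unknot in a small ball of a level. In that case push the attaching sphere of $b$ off the handle $a$. It becomes a meridian of $K$, so $a$ and $b$ are attached along a standardly framed Hopf link. Now exchange their heights. By the symmetry of the link, the new function has the form $(f')^{K'}$, for a trivial level sphere $K'$ of some $(M',f')$. Let
\[
\Theta(K)=T(K)\ \cup\ (\text{exchange of heights})\ \cup\ \overline{T(K')},
\]
where the last trace is read backwards.

The belt spheres of the two traces are the cores of $b$ and of $a$, each completed by the standard disk spanning its link component. They meet transversely in one point. So the two handles cancel, and $\Theta(K)\cong I\times M$. The map on $\Theta(K)$ has one new singular circle, whose image is a figure eight.

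\begin{proof}[Proof of Theorem~\ref{T:S}]
Let $n=2k+3$ and let $G$ be $k$--indefinite. Over a small square of regular values $G$ is the projection of $I\times M$, where $M=I\times F$ and $F\neq\emptyset$. Replace this by the double of $\Theta(K)$ along its right end, for a trivial $K$. The double is $I\times M$ relative to its whole boundary. We obtain a $k$--indefinite map, homotopic to $G$, with two more singular circles, and we can repeat.

In this dimension $\ker dG$ has dimension $2k+2$ at a singular point, so a $k$--indefinite Hessian is nondegenerate. During a $k$--indefinite homotopy the singular set therefore moves by an isotopy, and its number of components is constant.

If $n\leq2k+2$, a $k$--indefinite map is a submersion. A null-homotopic submersion $S^n\to S^2$ would have a compact fiber homotopy equivalent to $S^n\times\Omega S^2$, which has homology in infinitely many degrees.
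\end{proof}

\section{Theorems about $I$--valued functions on cobordisms}\label{S:I}

Let $W$ be a compact $m$--dimensional cobordism from $F_0$ to $F_1$, possibly with product sides. Functions $W\to I$ have $F_0$ and $F_1$ as the preimages of $0$ and $1$. Near $\partial W$ they agree with a fixed nonsingular function, which is the projection on the sides. We assume throughout this section that \emph{$(W,F_0)$ and $(W,F_1)$ are $k$--connected}.

\begin{theorem}\label{T:I}
Let $m\geq2k+3$, and let $B$ be a disk of dimension at most $2$. A family of functions $f_b$, $b\in B$, which is $k$--indefinite over $\partial B$ can be changed rel $\partial B$ to a family of $k$--indefinite functions.

Suppose also that $\dim B\leq1$, and that $K\subset\operatorname{int}W$ is a closed submanifold of dimension at most $(m-1)/2$. If $f_b$ is constant on $K$, and is nonsingular and independent of $b$ near $K$, then no change is needed near $K$.
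\end{theorem}

So the space of $k$--indefinite functions is nonempty, connected and simply connected. We raise the lowest index one step at a time.

\begin{proposition}\label{P:trade}
In this situation, suppose that $j\leq k$ and that all critical points have index at least $j$ and coindex at least $q$. Then the family can be changed, rel $\partial B$ and a neighborhood of $K$, so that all critical points have index at least $j+1$ and coindex at least $\min(q,m-j-2)$.
\end{proposition}

Since $m-j-2\geq k+1$, Theorem~\ref{T:I} follows by applying this for $j=0,\dots,k$, first to $f_b$ and then to $1-f_b$.

Call a critical point \emph{bad} if its index is $j$. The bad points form a compact set $\Bad\subset\operatorname{int}B\times W$. We make the family generic over a neighborhood of the projection of $\Bad$, and use the description of such families in~\cite[Part~I, Chapter~I]{HW}. Each function has finitely many critical points. Each of these is nondegenerate or of the form $-|u|^2+|w|^2\pm y^p$ with $p\in\{3,4\}$. The critical set of the family is a manifold of dimension $\dim B$, in which the degenerate points form a hypersurface. There are gradient-like vector fields, standard near the critical points, whose ascending and descending sets are in general position. These sets have codimension at least the index and the coindex, respectively.

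\begin{lemma}\label{L:low}
We may assume that, for some $\delta>0$, all bad points lie below $\delta$ and all critical points below $2\delta$ have coindex at least $j+2$.
\end{lemma}

\begin{proof}
Consider a broken trajectory descending through critical points $x_0,\dots,x_r$, with $x_0$ bad. Let $x_a$ have index $i_a$ and nullity $\nu_a\leq1$. Its degeneracy is a condition of codimension at least $\nu_a$ on $b$. A connection from $x_a$ to $x_{a+1}$ has codimension at least $i_{a+1}-i_a-\nu_a+1$. The total is at least
\[
i_r+\nu_r-j+r.
\]
If $x_r$ had coindex at most $j+1$, then $i_r+\nu_r\geq j+2$ and $r\geq1$, and the total would be at least $3$. A further connection from $x_r$ to $K$ has codimension at least $m-\dim K-i_r-\nu_r$, which would bring the total to at least $m-\dim K-j\geq2$. So neither occurs.

Choose $\delta$ so that all critical points of coindex at most $j+1$ lie above $2\delta$. For fixed $b$, take the critical points on broken trajectories descending from bad points. Starting with the lowest, push them below $\delta$ by the usual rearrangement, supported near their descending sets. This adds to $f_b$ a function which is locally constant near the critical points, and which vanishes near $K$ and near the points of coindex at most $j+1$. The vector field remains gradient-like. The same correction works for nearby $b$. All the requirements are convex, so a partition of unity on $B$ completes the proof.
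\end{proof}

\begin{lemma}\label{L:nf}
There is a submanifold $S_0\supset\Bad$ of $B\times W$ which submerses to $B$ with $2$--dimensional fibers, and a fiberwise tubular neighborhood of $S_0$ on which
\begin{equation}\label{E:nf}
f=h(v)-|u|^2+|w|^2.
\end{equation}
Here $v\in S_0$, and $u,w$ lie in Euclidean vector bundles of ranks $j$ and $m-j-2$.
\end{lemma}

\begin{proof}
Over $\Bad$, the negative eigenspaces of the Hessian form a bundle $E^-$ of rank $j$. Take $m-j-2$ generic sections of its orthogonal complement. Their linear dependence is a condition of codimension $3$. That their span contains the null line is a condition of codimension $2$ on the degenerate locus, which has dimension at most $1$. So they span a bundle $E^+$ on which the Hessian is positive definite.

Extend $E^\pm$ smoothly, and let $S_0$ be the set of points near $\Bad$ where $df_b$ vanishes on $E^-\oplus E^+$. By the implicit function theorem it is a fiberwise surface transverse to $E^-\oplus E^+$. Apply the Morse lemma with parameters in these normal directions.
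\end{proof}

In the next lemma $b$ is fixed and $f=f_b$.

\begin{lemma}\label{L:hang}
Let $j\geq1$, and let $D$ be a weakly hanging $j$--disk below $\delta$ whose boundary lies in a regular level $\lambda$. Then $D$ can be deformed through weakly hanging disks, with boundary at height $\lambda$, to a disk contained in that level.
\end{lemma}

\begin{proof}
Write $W_t=f^{-1}(t)$ and $W_{\leq t}=f^{-1}[0,t]$. For regular $t<2\delta$ the inclusion $W_t\to W_{\leq t}$ is $(j+1)$--connected, by Lemma~\ref{L:low}. Also $F_0\to W_{\leq t}$ is $(j-1)$--connected and $F_0\to W$ is $j$--connected. Hence $(W,W_t)$ is $j$--connected, and $D$ is homotopic in $W$, rel boundary, to a disk $D'\subset W_\lambda$.

Choose a regular value $c\in(\delta,2\delta)$. The descending sets of the critical points below $c$ have codimension at least $j+2$. After a perturbation within levels, $D$ and $D'$ therefore flow up to $W_c$. Raise each point to height $\max(f,t)$, let $t$ increase to $c$, and join the boundary to its original position along trajectories. This is a deformation through weakly hanging disks. The two resulting disks consist of the same vertical cylinder together with flat tops in $W_c$. These tops are homotopic in $W$ rel boundary.

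Any homotopy of the top within $W_c$ is allowed. The kernel of $\pi_jW_c\to\pi_jW$ is generated, under the action of $\pi_1$, by the attaching spheres of the $(j+1)$--cells contributed by critical points above $c$. It remains to show that such a sphere can be added to the top.

The cell is the $u$--plane in the normal form of its critical point. Displace it slightly in a $w$--direction and continue it down the flow. By general position it reaches $W_c$, since the intervening critical points have index at least $j+1$. So the attaching sphere bounds a hanging $(j+1)$--disk. Choose a ray $\beta(t)$ in this disk, parametrized by height, and parametrize its level spheres by maps $s_t$ of $D^j$ taking $\partial D^j$ to $\beta(t)$. Consider the $j$--disk whose outer annulus climbs $\beta$ from $c$ to $t$ and whose central part is $s_t$. It is weakly hanging. For $t=c$ it is the attaching sphere. For maximal $t$ it lies in $\beta$, and it retracts down $\beta$ to a point. Performing this deformation on a central subdisk of the flat top adds or removes the sphere.
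\end{proof}

\begin{definition}
A \emph{drain} over a compact set $U\subset B$ consists of a number $\mu>0$ and a fiberwise chart in $U\times(\operatorname{int}W\setminus K)$ with coordinates
\[
(r,\theta,u,w)\in[0,2]\times\R\times D^j\times\R^{m-j-2}.
\]
The chart is defined near its \emph{core} $\{\theta=0,\ w=0\}$, and $D^j$ is a round disk of some radius. We require:
\begin{enumerate}
\item $f=\varphi(b,r,\theta,u)+|w|^2$, where $\varphi$, as a function of $u$, has a nondegenerate maximum at $0$ and negative radial derivative elsewhere.
\item On the \emph{head} $r\leq1$, $(r,\theta)$ are coordinates on $S_0$, and $u,w$ are as in \eqref{E:nf}. On the \emph{tail} $r\geq1$, $\varphi$ has no fiberwise critical points.
\item $f<\mu$ where $u\in\partial D^j$ and where $r=2$.
\end{enumerate}
The drain \emph{serves} the bad points on its core with $0<r<1$ and $f>\mu$. Two drains are \emph{compatible} if the tail of each core is disjoint from the other core.
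\end{definition}

\begin{lemma}\label{L:drain}
Given $(b,x)\in\Bad$ and finitely many drains, there is a drain over a neighborhood of $b$ which is compatible with them and serves all bad points near $(b,x)$.
\end{lemma}

\begin{proof}
The nullity at $x$ is at most one, so $\partial_\theta^2h\neq0$ for some coordinate $\theta$ on $S_0$. The equation $\partial_\theta h=0$ defines a family of arcs containing all nearby critical points. Take a short piece of the arc through $x$. Prolong it in $S_0$ to a regular point of $h$ lying on none of the given cores, and let this point be $r=1$. The small $u$--disks along this arc form the core of the head. If they are small enough they miss the given tails, which do not contain $x$. If the arc is short enough their boundaries lie below $f(x)$. We may assume that the last disk has its boundary at a regular height $\lambda<f(x)$.

Apply Lemma~\ref{L:hang} to the last disk, and approximate by hanging disks. This extends the head to a map of $[0,2]\times D^j$ satisfying (3) for some $\mu<f(x)$, with no critical point of $f$ on the tail. For $j=0$, use instead any arc of regular points ending near $F_0$. We have $2(j+1)<m$ and $j+1+\dim K<m$. So a perturbation of the tail makes the core embedded, disjoint from $K$, and compatible with the given cores. We may also assume that $f$, restricted to the core, has only finitely many critical points in the tail.

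The normal bundle of the core has rank at least $2$. Extend $\partial_\theta$ from the head to a nonvanishing normal field with $df(\partial_\theta)\neq0$ at those finitely many points. Thickening in this direction gives a $(j+2)$--manifold $V$ such that $f|_V$ is nonsingular on the tail. Recenter the $u$--disks at their maxima, and extend the coordinates $w$ to a tubular neighborhood of $V$. On the tail, reparametrize each slice $w=\text{const}$ along the gradient lines of $f|_V$ to obtain $f=f|_V+|w|^2$. Nothing changes on the head. All of these steps extend smoothly to nearby parameters.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:trade}]
Apply Lemma~\ref{L:drain} successively to the finitely many bad points over a given $b$, and then apply Lemma~\ref{L:sel}. We obtain finitely many pairwise compatible drains, over sets $U_i\subset\operatorname{int}B$. We also obtain compact sets $\Bad_i$ covering $\Bad$, such that $\Bad_i$ lies over $\operatorname{int}U_i$ and is served by the $i$th drain.

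Restrict the charts to $|\theta|,|w|\leq\epsilon$. For small $\epsilon$ they meet only in their heads, where $v$, $|u|$ and $|w|$ agree. The patches $P_i=\{u=0,\ w=0\}$ thus fit together in a fiberwise surface. We write $h$ for the restriction of $f$ to this surface.

On $P_i$ put
\[
\ell_i=\alpha_i(r)+2(\theta/\epsilon)^2+\gamma_i(b).
\]
Choose $\alpha_i$ with $\alpha_i'<0$, $\alpha_i>\mu_i$, $\alpha_i(0)>1$, and $\alpha_i<h$ on $\Bad_i$. Choose $\gamma_i\geq0$ to vanish under $\Bad_i$ and to exceed $1$ near the frontier of $U_i$. Then $\ell_i$ has no fiberwise critical points, $\ell_i<h$ on $\Bad_i$, and $\ell_i>h$ on the frontier of $P_i$.

For small $\eta>0$ choose cutoff functions as follows. The function $\sigma_i$ on $P_i$ vanishes near the frontier and equals $1$ near $\{\ell_i\leq h+\eta\}$. The function $\rho_i(|u|)$ equals $1$ near $0$, vanishes near $\partial D^j$, and varies only where $f<\mu_i-\eta$. The function $\kappa(|w|)$ is nonincreasing, equals $1$ near $0$, and vanishes near $\epsilon$. For large $N$ define $\hat f$ by
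\begin{equation}\label{E:soft}
e^{-N\hat f}=e^{-Nf}+\sum_i\sigma_i\,\rho_i(|u|)\,\kappa(|w|)\,e^{-N\ell_i}.
\end{equation}
Outside the charts $\hat f=f$, and there are no bad points. Inside them $0<\hat f\leq f$.

In a chart, the right side of \eqref{E:soft} has negative radial derivative in $w$ for $w\neq0$. It has positive radial derivative in $u$ for $u\neq0$, because where $\rho_i'\neq0$ the $i$th term is smaller than the first by a factor $e^{-N\eta}$. So the critical points of $\hat f$ lie on the patches. There the Hessian splits into a negative definite block in $u$, a positive definite block in $w$, and the Hessian of the restriction $\hat h$. It remains to show that, for large $N$, $\hat h$ has no critical point with positive semidefinite Hessian.

Suppose there are such points $v_N\to v$ for a sequence $N\to\infty$. Any term for which $\sigma_i$ is not identically $1$ near $v$ is, with its derivatives, exponentially small compared with $e^{-Nh}$ near $v$. Put $\ell_0=h$, and for the remaining terms let $p_i=e^{-N(\ell_i-\hat h)}$ at $v_N$. Then $\sum p_i\to1$, and at the critical point $v_N$
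\[
\Hess\hat h=\sum_{i\geq0}p_i\Hess\ell_i-N\sum_{i\geq0}p_i\,d\ell_i\otimes d\ell_i+o(1).
\]
Taking traces shows that $N\sum p_i|d\ell_i|^2$ is bounded. Since $d\ell_i\neq0$ for $i\geq1$, these $p_i$ tend to $0$. Hence $p_0\to1$, $dh(v)=0$ and $\Hess h(v)\geq0$. So $v$ is bad, and lies in some $\Bad_i$. But then $\ell_i(v)<h(v)$, which forces $p_0\to0$, a contradiction.
\end{proof}

One dimension lower, paths of functions must be replaced by something weaker. Call two $k$--indefinite functions $f_0,f_1$ \emph{concordant} if there is a $k$--indefinite map $I\times W\to I^2$ which equals $(t,f_i)$ near $\{i\}\times W$ and near $I\times\partial W$. This is an equivalence relation.

\begin{theorem}\label{T:conc}
Let $m=2k+2$.
\begin{enumerate}
\item After connected sums with finitely many copies of $S^{k+1}\times S^{k+1}$, $W$ has a $k$--indefinite function.
\item Any two $k$--indefinite functions on $W$ are concordant.
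\end{enumerate}
\end{theorem}

Say that a critical point of index $k+1$ \emph{cancels} a point $p$ of index $k$ if exactly one of its descending trajectories goes to $p$, transversely, and all the others pass below the level of $p$. We use two published facts about generic paths of functions.

First, a path with ordered ends can be ordered without changing its arcs of critical points. See~\cite[Chapter~V]{Ce}, or the proof of~\cite[Theorem~4.5]{GK}.

Second, let $P$ be an arc of index $k$ points running from a birth to a death. Suppose that its interior is covered by finitely many open intervals over each of which some arc cancels $P$, the first and last of these arcs being the birth and death partners of $P$. Then $P$ can be removed by a deformation rel ends, in which the only other effect on the critical set is to shorten and rejoin arcs of index $k+1$. This is~\cite[Lemmas~4.6--4.8]{GK}, applied as in the proof of~\cite[Theorem~4.5]{GK}; see also~\cite[Section~3]{La}.

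\begin{proof}[Proof of Theorem~\ref{T:conc}]
For $k=0$, apply~\cite[Theorems~4.2 and~4.5]{GK}, which use no orientation, to each component. They say that a connected surface cobordism with nonempty ends has an indefinite function, and that any two are joined by a path of such functions.

Let $k\geq1$. By Theorem~\ref{T:I} for $k-1$, we can start with an ordered function, or an ordered path, having only the indices $k$, $k+1$, $k+2$.

\emph{Step 1: cancelling spheres.} Let $p$ have index $k$, and let $F_-$ be a level just below it. As in Lemma~\ref{L:hang}, $(W,F_-)$ is $k$--connected. So the core of $p$ is homotopic rel boundary to a disk in $F_-$. Push this disk off the attaching spheres of the handles at the height of $p$, and join it to a parallel copy of the core. By general position we obtain an embedded $k$--sphere $K$ in a level just above $p$. It is null-homotopic in $W$, meets the belt sphere of $p$ once, and misses any other belt sphere at that height. This is the sphere used in handle trading~\cite{Wa}. Once $K$ is framed as a level sphere, the new critical point $a$ of $f^K$ cancels $p$.

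\emph{Step 2: trivializing them.} We claim that, after surgery on some auxiliary trivial level spheres, $K$ can be framed and moved through level spheres to a trivial one.

Let $F$ be a level above $K$ and above all points of index $k$, whose inclusion in its sublevel set is $(k+1)$--connected. A level separating the indices $k$ and $k+1$ will do. Carry $K$ up to $F$ by the flow. The kernel of $\pi_kF\to\pi_kW$ is generated by the attaching spheres of the $(k+1)$--handles above $F$. So $K$ is homotopic in $F$ to a sum of parallel copies of these spheres. Carry this sum up past those handles. There it is homotopic within its level to a small unknot.

Levels have dimension $2k+1$. The two homotopies are therefore generically sequences of isotopies and crossing changes, which we perform at slowly increasing heights. For each crossing change, do surgery on a small meridian of one of the two sheets. This meridian is a trivial level sphere. In the levels between its two new critical points, a parallel copy of it bounds a disk disjoint from $K$. Sliding the other sheet across that disk changes the crossing by an isotopy. Finally, transport the standard framing of the unknot back to $K$. This proves the claim.

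In particular, these surgeries together with the surgery on $K$ change $W$ by connected sums with $S^{k+1}\times S^{k+1}$. Cancel $p$, reorder and repeat. Then treat the points of index $k+2$ upside down. This proves (1).

\emph{Step 3: surgery and concordance.} Let $f_t$ be any path between $k$--indefinite functions. Let $K_t$ be a family of level spheres for $f_t$, with $K_1$ trivial. We claim that if the ends of the path $f_t^{K_t}$ are concordant, so are $f_0$ and $f_1$.

Composing with an isotopy, we may assume that $K_t=K$ is constant. Section~\ref{S:ex} gives a concordance $\Theta(K)$ from $f_1$ to some $f'$. In it, replace the map on $T(K)$ by the forward handle attached to $f_0$, followed by the concordance from $f_0^K$ to $f_1^K$. The result is a concordance from $f_0$ to the same $f'$, which proves the claim.

\emph{Step 4: removing an arc.} Let $P$ be an arc of index $k$ in the ordered path. Its birth partner cancels it up to a time $t_0$ shortly after the birth. Its death partner cancels it from a time $t_r$ shortly before the death. The spheres of Step~1 persist for nearby times. So there are generic times $t_0<\dots<t_r$ and families $K^\alpha$ of such spheres over $[t_{\alpha-1},t_\alpha]$.

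Make the path stationary for a while at each $t_\alpha$. During that pause use Step~2, first backwards to bring in $K^{\alpha+1}$ from a trivial position, and then forwards to take $K^\alpha$ away. Frame each family $K^\alpha$ from its final position; Step~3 asks nothing of its initial framing. At all other times these spheres, and the auxiliary ones, sit in small balls near $F_1$. General position keeps all the spheres disjoint.

During a pause, take $F$ above both spheres concerned. At $t_0$ and $t_r$ take it just above the partner of $P$. This is allowed because the slab containing that pair is a product. Below $F$ the moving sphere then travels only along trajectories. By general position these miss the trajectories through the other sphere, or those descending from the partner. So the motion never disturbs the cancellation currently in use.

Now do surgery on all these families, the auxiliary ones first. In the new path $P$ is covered by cancelling intervals, so it can be removed. Reorder and repeat, and then remove the arcs of index $k+2$ upside down. We end with a path of $k$--indefinite functions on a surgered manifold, and Step~3 gives (2).
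\end{proof}

\section{Theorems about $I^2$--valued maps}\label{S:sq}

\begin{theorem}\label{T:disk}
Let $g:\partial X\to\partial D^2$ be $k$--indefinite, and suppose that the inclusions of its regular fibers in $X$ are $k$--connected.
\begin{enumerate}
\item If $n\geq2k+3$, then $g$ has a $k$--indefinite extension $X\to D^2$.
\item If $n\geq2k+4$, any two such extensions are joined by a $k$--indefinite homotopy.
\item If $n\geq 2k+4$ and $g$ is tight, both statements hold for tight maps.
\end{enumerate}
\end{theorem}

Identify $D^2$ with $I^2$ so that the horizontal sides consist of regular values, with fibers $F_0$ and $F_1$. Then $X$ is a cobordism with sides between the preimages $M_0,M_1$ of the vertical sides. The pairs $(M_i,F_0)$ and $(M_i,F_1)$ are $k$--connected, because $g$ is $k$--indefinite. Hence so are the pairs $(X,M_i)$.

We write maps to $I^2$ as $(\tau,\zeta)$. Call $\tau:X\to I$ \emph{admissible} if it is $k$--indefinite and, for each regular level $M$, the pairs $(M,F_0)$ and $(M,F_1)$ are $k$--connected. If $(\tau,\zeta)$ is $k$--indefinite, then so are $\tau$ and each $\zeta|_M$, and so $\tau$ is admissible.

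\begin{lemma}\label{L:adm}
If $n\geq 2k+3$, there is an admissible ordered Morse function. Any two admissible Morse functions with distinct critical values are joined by a generic path of admissible functions.
\end{lemma}

\begin{proof}
Suppose that a level $M'$ is reached from $M$ by passing upward through critical points with indices in $[k+1,n-k-2]$. The cobordism between them is $k$--connected rel $M$ and $(k+1)$--connected rel $M'$. So the condition on levels passes from $M$ to $M'$. The same holds going downward through indices in $[k+2,n-k-1]$. Every level of an ordered $k$--indefinite function is reached in one of these ways from $M_0$ or $M_1$. Such functions are therefore admissible.

By Theorem~\ref{T:I} and reordering, ordered $k$--indefinite functions exist and are joined by ordered $k$--indefinite paths. Finally, an admissible function can be ordered by repeatedly moving a critical point below an adjacent one of larger index. The point that moves has index at most $n-k-2$, so the one new level satisfies the condition.
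\end{proof}

Now let $n\geq2k+4$. At each nondegenerate critical point $p$ of $\tau$ with index $i\leq n/2$, fix coordinates in which $\tau-\tau(p)$ is as in \eqref{E:fwd}. If $i>n/2$, do this for $1-\tau$. Call $\zeta$ \emph{standard} if $\zeta=\frac12+z$ near each such $p$. Then $(\tau,\zeta)$ is $k$--indefinite near $p$.

Let $\Lambda$ be the level of $\tau$ through $p$. Near $p$ it is the cone $|u|^2=|w|^2+z^2$. The coordinates $(u/|u|,w,z)$ identify $\Lambda\setminus p$ with $M\setminus K$. Here $M$ is diffeomorphic to a nearby regular level, and $K$ is a sphere of dimension at most $n/2-1$. Standard functions on $\Lambda$ correspond to functions on $M$ equal to $\frac12+z$ near $K$. This is the relative situation of Theorem~\ref{T:I}, with $m=n-1$. If the function on $M$ is $k$--indefinite, then any standard extension $(\tau,\zeta)$ is $k$--indefinite along $\Lambda$, and hence over a vertical strip.

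\begin{lemma}\label{L:z1}
Let $n\geq2k+4$, and let $\tau$ be a member of a generic path of admissible functions. Then $(\tau,\zeta)$ is $k$--indefinite for some $\zeta$.
\end{lemma}

\begin{proof}
It suffices to construct $\zeta$ over a strip around each critical value. Between the strips $\tau$ is a product, and Theorem~\ref{T:I} with $\dim B=1$ fills the gap.

For a level with one nondegenerate critical point, use the discussion above and Theorem~\ref{T:I} with $B$ a point. If the level contains two such points, resolve both. The resulting $M$ is a regular level of a nearby member of the path, so the same argument applies.

At a birth or death $p$, write $\tau=\tau(p)+z^3+Q(x)$, where $Q$ is a $k$--indefinite quadratic form. We will take $\zeta=z+\text{const}$ near $p$. For $x\neq0$, flow along the gradient of $Q$ from $Q=-z^3$ to $Q=-z$. This identifies the punctured level $\Lambda\setminus p$ near $p$ with the punctured graph $z=-Q(x)$, preserving $z$. Filling in the puncture gives a smooth manifold $M$ homeomorphic to $\Lambda$. Rel boundary, $\Lambda$ has the homotopy type of the nearby levels, so Theorem~\ref{T:I} applies to $M$. We need a $k$--indefinite function on $M$ equal to $\text{const}-Q$ near the new point. Take any $k$--indefinite function, create a critical point of the required index by a $k$--indefinite birth, and move it into position by an isotopy.
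\end{proof}

\begin{lemma}\label{L:z2}
Let $n\geq2k+4$, and let $\tau$ be Morse with distinct critical values. The set of $\zeta$ for which $(\tau,\zeta)$ is $k$--indefinite is path connected.
\end{lemma}

\begin{proof}
We first make $\zeta$ standard, much as in~\cite[Section~5]{GK}. Let $p$ have index $i\leq n/2$. After a perturbation, the Hessian of $\tau$ on $\ker d\zeta$ is nondegenerate, of index $i$ or $i-1$. Apply the Morse lemma with parameter $\zeta$, and an isotopy of $I^2$ preserving vertical lines. We obtain $\zeta=\frac12+z$ and $\tau=\tau(p)\pm z^2+Q_0$, with $Q_0$ a quadratic form in the other variables.

If the sign is negative, write $\tau=\tau(p)-z^2+y^2+Q(x)$. Here $Q$ has index $i-1\geq k+1$ and coindex $n-i-1\geq k+1$. Let $\psi_s$ be an isotopy of the $(z,y)$--plane which makes a quarter turn near $0$, rescaled to have support in a disk of radius $\epsilon$. Let $\beta(x)$ be a fixed cutoff equal to $1$ near $0$, and put
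\[
\zeta_s=\tfrac12+z\circ\psi_{s\beta(x)}.
\]
The $(z,y)$--derivative of $\zeta_s$ is bounded below independently of $\epsilon$, and its $x$--derivative is $O(\epsilon)$. So for small $\epsilon$ all singular points of $(\tau,\zeta_s)$ in the modified region have $x=0$, and their Hessians contain $Q$. This deformation is $k$--indefinite, and it makes the sign positive.

Now $\zeta$ is standard in some Morse chart. By rescaling, any two Morse charts are isotopic through Morse charts, up to reflections in a $u$--coordinate and a $w$--coordinate. These reflections preserve $z$. The isotopy can be cut off while preserving $\tau$. So we can make $\zeta$ standard in the fixed chart.

Given two standard functions, join their restrictions to each singular level by the relative form of Theorem~\ref{T:I}. Extend to a path of standard functions between them on $X$. This path is $k$--indefinite over strips around the critical values. Between two strips we have a $2$--parameter family of functions on a regular level, which is $k$--indefinite on the boundary of the parameter square. Apply Theorem~\ref{T:I} with $\dim B=2$.
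\end{proof}

The next lemma deals with fibers. It extends the use of helper handles in~\cite[Theorem~4.9]{GK}.

\begin{lemma}\label{L:tight}
Let $n\geq 2k+4$, and let $F_0,F_1$ be $k$--connected. Let $G_s=(\tau_s,\zeta_s)$ be a $k$--indefinite map or homotopy with finitely many singular points in each fiber. Let $Z$ be a closed set of pairs $(s,t)$ for which every $L(G_s,(t,z))$ is $k$--connected. Then $G_s$ can be made tight by changing $\zeta_s$ away from $Z$ and the horizontal sides.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:nec}, $X$ is $k$--connected and the regular fibers are $(k-1)$--connected. By Lemma~\ref{L:fib}(1), nothing needs to be done near $Z$ or near the horizontal sides.

Fix $(s,t)$ and a height $z$, and take the spheres given by Lemma~\ref{L:fib}(3). Carry each one slightly downward. Also carry it upward to a fiber near $F_1$, by Lemma~\ref{L:fib}(2), and contract it there. This gives weakly hanging $(k+1)$--disks for $\zeta_s$ in $\tau_s^{-1}(t)$. Finitely many values of $z$ account for all heights. Since $2(k+1)<n-1$, the disks can be made hanging, embedded, disjoint, and disjoint from any finite set of earlier disks. They persist for nearby $(s,t)$. Lemma~\ref{L:sel} gives finitely many disjoint families of disks whose level spheres generate $\pi_kL$ in every fiber still to be treated.

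At the top of each disk create a pair of critical points of indices $k+1$ and $k+2$, so that the disk descends from the first. Lower that point almost to the boundary of the disk, within a thin neighborhood~\cite[Lemma~2.1]{La}. Run this process backwards as $(s,t)$ approaches the frontier of the domain of the disk. All the new points are $k$--indefinite.

At any stage, each disk has one of three effects on a given $L$. It leaves $L$ unchanged up to diffeomorphism, or removes a submanifold of codimension at least $k+2$, or does surgery on its level sphere. Since $\dim L\geq2k+2$, the groups $\pi_iL$ for $i\leq k$ can only pass to quotients, and a surgered sphere is killed. In each fiber a generating set has been killed.
\end{proof}

Applied to maps $(t,f_t)$, the lemma also shows that Theorem~\ref{T:I} yields tight functions, and tight paths between them, when $F_0$ and $F_1$ are $k$--connected.

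\begin{proof}[Proof of Theorem~\ref{T:disk}]
For $n\geq2k+4$, (1) follows from Lemmas~\ref{L:adm} and~\ref{L:z1}.

For $n=2k+3$, take an ordered $\tau$, which has indices $k+1$ and $k+2$. Suppose that a level $M$ carries a $k$--indefinite function and that the next handle has index $k+1$. Its attaching sphere is homotopic to an embedded sphere in a level of that function. Since $\dim M=2k+2$, it is isotopic to that sphere. Since $\pi_kS^{k+1}=0$, its framing can be homotoped so that the last vector is vertical. It is now a level sphere, and we extend the map by a forward handle. Proceed in this way from $M_0$, and symmetrically from $M_1$. We arrive at two $k$--indefinite functions on the middle level, and we join them by Theorem~\ref{T:conc}(2).

For (2), perturb the two maps so that their first coordinates are Morse with distinct critical values. Join these by a path $\tau_s$ as in Lemma~\ref{L:adm}. For each $s$, Lemma~\ref{L:z1} gives a suitable $\zeta$, which remains suitable for nearby $s$. Finitely many such intervals cover $I$. In each overlap choose a value of $s$ at which Lemma~\ref{L:z2} applies, and pass there from one $\zeta$ to the next.

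For (3), make the map or homotopy generic and apply Lemma~\ref{L:tight}.
\end{proof}

\section{The main results}\label{S:main}

Fix a homotopy class rel boundary satisfying (a) or (b), and let $n\geq2k+3$. We cut $\Sigma$ along a set $C$, which consists of arcs if $\partial\Sigma\neq\emptyset$ and of points otherwise. A \emph{state} is a pair $(G,C)$ with $G$ in our class and transverse to $C$, taken up to homotopy through such maps. For $0\leq j\leq k$ we define $j$--good states, and $j$--moves which improve them. Every state is $(-1)$--good.

We use the standard fact that homotopy fibers over a fixed base commute with homotopy colimits. We also use its consequence that fibrations glued along fiber homotopy equivalences retain their homotopy fiber~\cite{Ma}.

\medskip
\noindent\textbf{Cutting along arcs.} Let $\partial\Sigma\neq\emptyset$. Let $C$ be a nonempty finite system of disjoint proper arcs, ending at regular values of $g$, which cuts $\Sigma$ into disks. The \emph{edge pieces} and \emph{vertex pieces} are the preimages of the arcs and of the disks. The state is \emph{$j$--good} if each fiber over an endpoint of an arc includes $j$--connectedly in the adjacent pieces. The inclusions of edge pieces in vertex pieces are then $j$--connected too.

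A \emph{$j$--move} is determined by an embedded $(j+1)$--disk in a vertex piece, with boundary in an adjacent edge piece. It transfers a neighborhood of the disk to the other side of the edge piece. To realize it, homotope $G$ near the disk, within the corresponding disk of $\Sigma$, until the image of the disk is close to the arc. Then push it slightly across.

The edge piece is surgered along a $j$--sphere. One vertex piece gains a $(j+1)$--cell, and one loses a disk of codimension at least $k+2$. On $\pi_i$ for $i\leq k$, the effect is just that of attaching $(j+1)$--cells. In particular $j$--moves preserve $i$--goodness for $i\leq j$.

The space $\Phi$ is the pullback of the universal cover of $\Sigma$. It is a union of copies of the pieces, arranged along a tree. Suppose that all pieces map to $\Phi$ bijectively on $\pi_i$ for $i<j$. Then
\begin{equation}\label{E:colim}
\pi_j\Phi=\operatorname*{colim}_{\text{tree}}\ \pi_j(\text{piece}),
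\end{equation}
read one component at a time if $j\geq1$. For $j=0$ this is clear, and for $j=1$ it is van Kampen's theorem. For $j\geq2$, take homotopy fibers over the $(j-1)$st Postnikov section of $\Phi$, and use the Hurewicz theorem and the Mayer--Vietoris sequence.

\begin{lemma}\label{L:arcs}
Let $j\leq k$, and assume only that the regular fibers of $g$ map $j$--connectedly to $\Phi$. Then a $(j-1)$--good state becomes $j$--good after finitely many $j$--moves.
\end{lemma}

\begin{proof}
The hypotheses imply that the boundary fibers, the pieces and $\Phi$ all have the same $\pi_i$ for $i<j$. So \eqref{E:colim} holds, and it continues to hold after $j$--moves.

Since $2(j+1)<n$, any element in the kernel of $\pi_j(\text{edge piece})\to\pi_j(\text{vertex piece})$ can be killed by a $j$--move. For $j=0$ this means that two components with the same image can be joined. Moves replace the countable groups, or sets, $\pi_j(\text{piece})$ by quotients. So there is a possibly infinite sequence of moves which eventually kills every such element appearing at any stage.

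In the limit all edge-to-vertex maps are injective, and \eqref{E:colim} still holds. In a tree with injective edge maps every term injects into the colimit. So the limiting groups inject into $\pi_j\Phi$. A boundary fiber $F$ surjects on $\pi_j\Phi$, and therefore on the limiting group of any piece $Z$ containing it.

Finally, $(Z,F)$ is a finite $(j-1)$--connected pair. Thus $\pi_jZ$ is generated by the image of $\pi_jF$ and finitely many further elements, as a set, a group or a $\pi_1$--module. These elements lie in the image of $\pi_jF$ after finitely many moves.
\end{proof}

\noindent\textbf{Cutting at points.} Let $\Sigma$ be closed, and let $C$ be a nonempty finite set of regular values, with fibers $F_y$. Let $\Sigma_C$ be the complement of small open disks about $C$, and let $X_C$ be its preimage. For a space $Y$ over a surface, write $\Phi(Y)$ for the homotopy fiber. The state is \emph{$j$--good} if every $F_y\to\Phi(X_C)$ is $j$--connected.

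We first describe a \emph{formal $j$--move}. Let $Y$ be a space over $\Sigma_C$, with $F_y\times S^1$ mapping to it over each boundary circle. Replace $Y$ by a fibration. An element of $\pi_j(\Phi(Y),F_y)$ gives a complex $F_y'=F_y\cup e^j$ mapping to the fiber over a point $*$ of that circle. Put
\[
Y'=Y\cup_{F_y\times S^1\,\cup\,F_y'\times *}(F_y'\times S^1).
\]
This is $Y$ with one $(j+1)$--cell attached. Since $F_y'\times D^2$ deformation retracts to $F_y\times D^2\cup F'_y\times *$, the inclusion $Y\cup(F_y\times D^2)\to Y'\cup(F_y'\times D^2)$ is a homotopy equivalence.

\begin{lemma}\label{L:fill}
Let $\widehat Y$ be obtained from $Y$ by filling in $F_y\times D^2$ for some of the points $y$. If $F_y\to\Phi(Y)$ is $j$--connected for these $y$, then $\Phi(Y)\to\Phi(\widehat Y)$ is $(j+1)$--connected.
\end{lemma}

\begin{proof}
For $i=j+1,j+2,\dots$ in turn, perform formal $i$--moves along all elements of $\pi_i(\Phi(Y),F_y)$. This makes these maps $i$--connected, since $\Phi(Y)$ changes by an $i$--connected map. In the limit they are equivalences, so the limiting $\Phi(Y)$ is equivalent to $\Phi(\widehat Y)$. Only cells of dimension at least $j+2$ have been added to $Y$.
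\end{proof}

A formal move on $X_C$ is realized by an actual \emph{$j$--move} as follows. Represent the element by an embedded disk $(D^j,\partial D^j)\subset(X_C,F_y\times*)$, together with a null-homotopy of its image in $\Sigma_C$. Extend the disk radially to $F_y$. The angular normal vector extends over the disk, because $j-1<n-j-1$. So the disk thickens to a two-sided handle $D^j\times D^{n-1-j}$ on $F_y$. Use the null-homotopy to deform $G$ near the disk, so that the handle maps to the radius from $y$ to $*$ and its normal direction maps transversely to that radius. Then push the image of the core slightly past $y$.

The preimage of $y$ in $X\times I$ is the trace of a surgery, and is homotopy equivalent to $F'_y$. Its complement is $X_C\times I$ with a $(j+1)$--handle attached, and is homotopy equivalent to $Y'$. Seen from the other end, these handles have indices $n-1-j$ and $n-j$. So the new fiber and the new $X_C$ map $(k+1)$--connectedly to $F_y'$ and $Y'$, and goodness can be tested on the formal moves. In particular $j$--moves preserve $i$--goodness for $i\leq j$. Finitely many moves can be made at once, along disjoint disks.

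\begin{lemma}\label{L:pts}
If $j\leq k$ and $\Phi$ has finite $j$--skeleton, a $(j-1)$--good state becomes $j$--good after finitely many $j$--moves.
\end{lemma}

\begin{proof}
Enumerate the elements of $\pi_j(\Phi(X_C),F_y)$ for all $y$. Let $F_y^N$ and $Y^N$ be the results of the first $N$ formal moves, where $N\leq\infty$. Then $F_y^\infty\to\Phi(Y^\infty)$ is $j$--connected. By Lemma~\ref{L:fill}, $\Phi(Y^\infty)\to\Phi$ is $(j+1)$--connected.

The pair $(\Phi,F_y)$ has a model with finite $j$--skeleton. This skeleton compresses rel $F_y$ into $F_y^\infty$, and hence by compactness into some $F_y^N$. For $i\leq j$ the map $\pi_i(\Phi,F_y)\to\pi_i(\Phi,F_y^N)$ is then trivial. It is also surjective, since $(F_y^N,F_y)$ is $(j-1)$--connected. So after finitely many moves every $F_y\to\Phi$ is $j$--connected.

Start again from this state, with the same notation. Now $F_y\to\Phi(Y^\infty)$ is itself $j$--connected, and $F_y\to\Phi(X_C)$ is bijective on $\pi_i$ for $i<j$. Cut $\Sigma_C$ along arcs. Use Lemma~\ref{L:arcs} to make this cut $(j-1)$--good, by a homotopy rel boundary. By \eqref{E:colim}, the pieces in the tree generate $\pi_j\Phi(X_C)$. So they also generate its quotient $\pi_j\Phi(Y^N)$.

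Let $Z$ be a piece and $F\subset Z$ an endpoint fiber. The $j$--skeleton of $Z$ compresses into $F$ inside $\Phi(Y^\infty)$, and hence inside some $\Phi(Y^N)$. Up to deck transformations there are only finitely many pairs $(Z,F)$, so one $N$ serves for all of them. Adjacent pieces share a fiber. Thus all pieces and all these fibers have the same image in $\pi_j\Phi(Y^N)$, and this image is everything. It follows that $F_y\to\Phi(Y^N)$, and with it $F_y^N\to\Phi(Y^N)$, is $j$--connected.
\end{proof}

When $n\geq2k+4$ and $\Phi$ is $k$--connected, we add one more stage for points. Call a $k$--good state \emph{$(k+1)$--good} if every $F_y$ is $k$--connected. The description of moves remains valid for $j=k+1$, and these moves preserve both $k$--goodness and $(k+1)$--goodness. In a $k$--good state $\Phi(X_C)$ is $k$--connected, by Lemma~\ref{L:fill}, and $F_y$ is $(k-1)$--connected. So finitely many $(k+1)$--moves kill $\pi_kF_y$ and make the state $(k+1)$--good.

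\begin{proof}[Existence: Proof of Theorem~\ref{T:E}]
Necessity is Lemma~\ref{L:nec}. Suppose that $\partial\Sigma\neq\emptyset$ and that (b) holds. Lemma~\ref{L:arcs}, for $j=0,\dots,k$, gives a $k$--good state. Each edge piece is then $k$--connected rel both ends. If $n\geq2k+4$, it has a $k$--indefinite function by Theorem~\ref{T:I}. If $n=2k+3$, it has one after connected sums with $S^{k+1}\times S^{k+1}$, by Theorem~\ref{T:conc}(1). These sums are realized by $k$--moves along small standard disks.

Extend over the vertex pieces by Theorem~\ref{T:disk}(1). Since arcs and disks are contractible, the resulting map represents the same state. In particular it lies in the right homotopy class. If the boundary fibers are $k$--connected and $n\geq 2k+4$, all these choices can be made tight.

If $\Sigma$ is closed and (a) holds, Lemma~\ref{L:pts} gives a $k$--good state. Then $X_C\to\Sigma_C$ satisfies (b), and the previous case applies. For the statement about fibers, start from a $(k+1)$--good state.
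\end{proof}

\begin{proof}[Uniqueness: Proof of Theorem~\ref{T:U}]
Now $n\geq2k+4$, and (a) or (b) holds by Lemma~\ref{L:nec}. We organize the zig-zag argument of~\cite{GK} by a graph. If $\Sigma$ is closed, let $C$ range over single points. Otherwise let it range over an open interval of parallel copies of one arc system. The vertices of $\Gamma_j$ are the $j$--good states with such $C$. An edge joins $(G,C)$ to $(G,C')$ whenever $(G,C\cup C')$ is $j$--good. We need three observations.

\emph{(i) If $(G,C\cup C')$ is $j$--good, so is $(G,C)$.} For arcs, a vertex piece of $C$ is a finite tree of pieces glued by $j$--connected maps. For points, use Lemma~\ref{L:fill}.

\emph{(ii) A $j$--move on a $j$--good state does not change its component in $\Gamma_j$.} Let the move change $(G,C)$ to $(G',C)$. Choose $C'$ very close to $C$, on the side towards which the disk is pushed, and stop the push before it reaches $C'$. The state $(G,C\cup C')$ is $j$--good. For arcs this holds because the additional pieces are products. For points, the new homotopy fiber is a tree of copies of $\Phi(X_C)$ and $F_y\times\R$, glued along copies of $F_y$. The move is also a $j$--move for $C\cup C'$, so $(G',C\cup C')$ is $j$--good. Thus both $(G,C)$ and $(G',C)$ are adjacent to $(G,C')=(G',C')$.

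\emph{(iii) Two finite sequences of $j$--moves from one state have a common continuation.} For single moves, make the two disks disjoint by general position. With thin supports the moves then commute. The general case follows by filling in a rectangular grid of such commuting squares.

\medskip
\noindent\textbf{The zig-zag argument.} We show that $\Gamma_j$ is connected for all $j\leq k$, and also for $j=k+1$ when that stage is defined. Every map is transverse to an open dense set of cuts $C$, and transversality persists for a short time along a homotopy. So $\Gamma_{-1}$ is connected.

Suppose that $\Gamma_{j-1}$ is connected. To each of its vertices assign the component in $\Gamma_j$ of a $j$--good state obtained from it by $j$--moves. Such a state exists by Lemmas~\ref{L:arcs} and~\ref{L:pts}, or by the paragraph after the latter. Its component is well defined by (ii) and (iii). Given an edge of $\Gamma_{j-1}$, improve $(G,C\cup C')$ to a $j$--good state. Each move used is a $j$--move for one of $C,C'$, and leaves the state of the other unchanged. So by (i) the two ends of the edge are assigned the same component. The assignment is therefore constant. Every vertex of $\Gamma_j$ is assigned its own component, and so $\Gamma_j$ is connected.

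Now let $\partial\Sigma\neq\emptyset$. By the existence proof, each $k$--good state contains a $k$--indefinite map. We claim that any two such maps in one state are joined by a $k$--indefinite homotopy. After an isotopy of $X$ they have the same pieces, and we make both of them products near $C$. Join their restrictions to the edge pieces by Theorem~\ref{T:I}. Inserting this path and its reverse in a collar makes the two maps agree near $C$. Theorem~\ref{T:disk}(2) then applies to each vertex piece, which proves the claim.

Thus each vertex of $\Gamma_k$ determines a path component of the space of $k$--indefinite maps. Adjacent vertices determine the same component, since the state $(G,C\cup C')$ contains a $k$--indefinite map. By Morse theory on the edge pieces and Lemma~\ref{L:nec} on the vertex pieces, $G_0$ and $G_1$ define vertices of $\Gamma_k$. As $\Gamma_k$ is connected, they lie in the same component. The same argument works for tight maps, by Lemma~\ref{L:tight} and Theorem~\ref{T:disk}(3).

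Finally let $\Sigma$ be closed. After an isotopy, two maps in the same state agree near the fiber over $C$ and are homotopic rel boundary as maps $X_C\to\Sigma_C$. By the case just proved, each vertex of $\Gamma_k$ again determines a single component of $k$--indefinite maps, and we conclude as before. For tight maps use $\Gamma_{k+1}$. A small perturbation rel ends makes the resulting homotopy generic, and preserves tightness by Lemma~\ref{L:fib}(1).
\end{proof}

\end{document}
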